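\documentclass[11pt]{article}
\usepackage{times}
\usepackage{indentfirst}
\usepackage{amsthm,amsmath}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}

\newcommand{\E}{{\bf E}}
\renewcommand{\P}{{\bf P}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section*{\centering\Large\rm
A short proof of the lower limit theorem\\
for randomly stopped sums}

\begin{abstract}
Denisov, Foss and Korshunov proved that, for non-negative
heavy-tailed summands with distribution $F$ and finite mean, the ratio
$\overline{F^{*\tau}}(x)/\overline F(x)$ has lower limit $\E\tau$
whenever $\P\{c\tau>x\}=o(\overline F(x))$ for some $c$ exceeding
that mean. We prove this in a few lines, using one truncated
exponential moment. We also give a short proof of their more general
criterion, which is stated in terms of moments.

AMS classification: 60E05, 60F10

{\it Keywords:} Randomly stopped sum; Heavy tail; Lower limit;
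Truncated exponential moment
\end{abstract}

\bigskip

{\bf 1. Introduction.}
Consider independent copies $\xi_1,\xi_2,\ldots$ of a random variable
$\xi\ge0$ with distribution function $F$ and tail $\overline F=1-F$.
Write $S_n=\xi_1+\ldots+\xi_n$, with $S_0=0$.
For a random variable $\tau\in\{0,1,2,\ldots\}$ independent of the
summands, $\overline{F^{*\tau}}(x)$ stands for $\P\{S_\tau>x\}$.
Throughout, $\xi$ has a finite mean $\mu$ and is {\it heavy-tailed},
which means that $\E e^{\lambda\xi}=\infty$ for every $\lambda>0$.

Our subject is the equality
\begin{equation}\label{main}
\liminf_{x\to\infty}\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}
=\E\tau.
\end{equation}
Rudin [\ref{Rudin}] established it when $\E\xi^p=\infty$ and
$\E\tau^p<\infty$ for some positive integer $p$.
Arbitrary heavy-tailed $F$ were treated by Foss and Korshunov
[\ref{FK}] for $\tau=2$, and by Denisov, Foss and Korshunov
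[\ref{DFK2}] for $\tau$ with a finite exponential moment.
In [\ref{DFK}] the same three authors allowed $\tau$ to be
heavy-tailed as well.

One half of (\ref{main}), due to Rudin, is immediate.
A sum of non-negative terms is at least the largest of them, so
$$
\frac{\overline{F^{*\tau}}(x)}{\overline F(x)}
\ge\frac{\E(1-F(x)^\tau)}{1-F(x)}
=\E\sum_{k=0}^{\tau-1}F(x)^k\to\E\tau
\quad\mbox{ as }x\to\infty,
$$
by monotone convergence. Hence only the inequality ``$\le$'' needs a
proof, and we may assume that $\E\tau<\infty$.
We give new proofs of the following two results, which are
Theorems 1 and 2 of [\ref{DFK}].

\begin{Theorem}\label{tail.th}
Equality {\rm(\ref{main})} is valid if there is a constant $c>\mu$
for which
\begin{equation}\label{tail.cond}
\P\{c\tau>x\}/\overline F(x)\to0\quad\mbox{ as }x\to\infty.
\end{equation}
\end{Theorem}

\begin{Theorem}\label{mom.th}
Let $f:{\bf R}^+\to{\bf R}$ be a function for which $f(x)-\ln x$ is
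non-negative and concave on some half-line.
Equality {\rm(\ref{main})} is valid if there is a constant $c>\mu$
for which
\begin{equation}\label{mom.cond}
\E e^{f(\xi)}=\infty\quad\mbox{ and }\quad\E e^{f(c\tau)}<\infty.
\end{equation}
\end{Theorem}

As is implicit in [\ref{DFK}], the function $f$ is understood to be
measurable and bounded above on bounded sets, so that the first
condition in (\ref{mom.cond}) concerns the tail of $F$.
The light-tailed counterpart of Theorem \ref{tail.th}, which is
approached in [\ref{DFK}] by a change of measure, is not discussed here.

In [\ref{DFK}], Theorem \ref{tail.th} is reduced to
Theorem \ref{mom.th} by an inductive construction of $f$.
Theorem \ref{mom.th} is derived in turn from six lemmas, which involve
further constructions of concave functions and a drift estimate, and
from [\ref{DFK2}, Corollary 1].
The aim of that work is to produce one concave function $r$ with
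$\E\xi e^{r(\xi)}=\infty$, while $\E e^{r(\xi)}$ and
$\E\tau e^{r(S_{\tau-1})}$ remain finite.

We do not need such a function. We use explicit bounded exponents
that depend on a small parameter $\lambda$, and truncate them so that
the relevant moment of $\xi$ is {\it exactly} $c$.
With this normalisation $S_\tau$ can be compared with $c\tau$ without
any loss in constants. As $\lambda\downarrow0$, the excess $c-\mu$ of
the moment over the mean stays fixed but comes from ever larger values
of $\xi$, and so it detects the ratio of the tails at infinity.

Several ingredients are borrowed.
The plan of integrating a supposed inequality between tails against a
test function follows [\ref{Rudin}, \ref{FK}, \ref{DFK2}].
The test function $xe^{h(x)}$, the symmetry argument in
(\ref{symm}) below and the cut-off of the exponent by $\lambda x$ all
appear in the proof of [\ref{DFK2}, Theorem 4]; for the first two see
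also [\ref{FK}, Lemma 2].
Fixing a truncated moment by continuity resembles a single step of the
induction in [\ref{DFK2}, Lemma 2].
Exponential moments of truncated summands are a classical tool for
large deviations, see [\ref{FN}].
The bound (\ref{jensen}) below is a relative of
[\ref{DFK}, Lemma 3], which has an unspecified constant and is proved
by extending an estimate from [\ref{FS}].
No result of these papers is used in the proofs.

Section 2 contains two moment inequalities.
The first gives Theorem \ref{tail.th} in Section 3, and the second
gives Theorem \ref{mom.th} in Section 4.
The two proofs are independent of each other.

\medskip

{\bf 2. Comparison of $S_\tau$ with $c\tau$ in terms of moments.}
We write $x\wedge t=\min(x,t)$.

\begin{Lemma}\label{exp.lm}
Let $\lambda,t>0$ and $c=\int_0^te^{\lambda x}\overline F(x)dx$. Then
$$
\int_0^te^{\lambda x}\P\{S_\tau>x\}dx
\le\int_0^te^{\lambda x}\P\{c\tau>x\}dx.
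$$
\end{Lemma}

\begin{proof}
Every random variable $\eta\ge0$ satisfies
\begin{equation}\label{parts}
\E e^{\lambda(\eta\wedge t)}
=1+\lambda\int_0^te^{\lambda x}\P\{\eta>x\}dx.
\end{equation}
In particular, $\E e^{\lambda(\xi\wedge t)}=1+\lambda c\le e^{\lambda c}$.
Since $S_n\wedge t$ is at most $\sum_{i=1}^n(\xi_i\wedge t)$ and also
at most $t$,
$$
\E e^{\lambda(S_n\wedge t)}\le e^{\lambda cn}\wedge e^{\lambda t}
=e^{\lambda(cn\wedge t)}.
$$
Average over the distribution of $\tau$ and apply (\ref{parts}) to
both sides.
\end{proof}

The next lemma is needed for Theorem \ref{mom.th} only.

\begin{Lemma}\label{conc.lm}
Let $h:{\bf R}^+\to{\bf R}^+$ be bounded, continuous, non-decreasing
and concave, and let $c=\E\xi e^{h(\xi)}$. Then
$$
\E S_\tau e^{h(S_\tau)}\le\E\,c\tau e^{h(c\tau)}.
$$
\end{Lemma}

\begin{proof}
Fix $n\ge1$ and put $u=\E e^{h(S_n)}$.
A non-negative concave function on ${\bf R}^+$ is subadditive.
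Using symmetry, then subadditivity and independence, and then
monotonicity, we get
\begin{equation}\label{symm}
\E S_ne^{h(S_n)}=n\E\xi_ne^{h(S_n)}
\le n\,\E\xi_ne^{h(\xi_n)}\,\E e^{h(S_{n-1})}\le cnu.
\end{equation}
In other words, $\E^*S_n\le cn$, where $\E^*$ is the expectation under
the probability measure with density $e^{h(S_n)}/u$.
The function $e^{-h}$ is convex and non-increasing, so Jensen's
inequality yields
\begin{equation}\label{jensen}
1/u=\E^*e^{-h(S_n)}\ge e^{-h(\E^*S_n)}\ge e^{-h(cn)}.
\end{equation}
By (\ref{symm}) and (\ref{jensen}),
$\E S_ne^{h(S_n)}\le cne^{h(cn)}$, which is also true for $n=0$.
It remains to average over the distribution of $\tau$.
\end{proof}

\medskip

{\bf 3. Proof of Theorem \ref{tail.th}.}
We show that, for any $c>\mu$ and any $\tau$ with finite mean,
\begin{equation}\label{stronger}
\liminf_{x\to\infty}
\frac{\P\{S_\tau>x\}-\P\{c\tau>x\}}{\overline F(x)}\le\E\tau.
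\end{equation}
Under (\ref{tail.cond}) this is the required upper bound.

Take any number $a$ smaller than the lower limit in (\ref{stronger}).
Then the bounded function
$$
D(x)=\P\{S_\tau>x\}-\P\{c\tau>x\}-a\overline F(x)
$$
is non-negative on some half-line $[x_0,\infty)$, $x_0>0$.
It is integrable and, since $\E S_\tau=\mu\E\tau$,
$$
\int_0^\infty D(x)dx=(\mu-c)\E\tau-a\mu.
$$

Let $\lambda>0$. As $\xi$ is heavy-tailed,
$\int_0^\infty e^{\lambda x}\overline F(x)dx=\infty$,
so there is $t=t(\lambda)$ with
$\int_0^te^{\lambda x}\overline F(x)dx=c$.
This integral is at most $\mu e^{\lambda t}$, and $c>\mu$, so
$t(\lambda)\to\infty$ as $\lambda\downarrow0$.
Once $t\ge x_0$, the sign of $D$ and Lemma \ref{exp.lm} give
$$
\int_0^{x_0}e^{\lambda x}D(x)dx+\int_{x_0}^tD(x)dx
\le\int_0^te^{\lambda x}D(x)dx\le-ac.
$$
Letting $\lambda\downarrow0$, we obtain
$(\mu-c)\E\tau-a\mu\le-ac$, that is,
$a(c-\mu)\le(c-\mu)\E\tau$.
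Thus $a\le\E\tau$, and (\ref{stronger}) follows. \qed

\medskip

{\bf 4. Proof of Theorem \ref{mom.th}.}
The function $f_0(x)=f(x)-\ln x$ is non-negative and concave, hence
non-decreasing, on some half-line. Take $b>0$ in the interior of that
half-line and put $g(x)=f_0(x+b)-f_0(b)$.
Then $g$ is continuous, non-decreasing and concave on ${\bf R}^+$,
and $g(0)=0$.
For $x\ge b$ we have $0\le f_0(x+b)-f_0(x)\le f_0(2b)-f_0(b)$, so
$g-f_0$ is bounded on $[b,\infty)$.
Therefore (\ref{mom.cond}) implies
\begin{equation}\label{g.cond}
\E\xi e^{g(\xi)}=\infty\quad\mbox{ and }\quad
\E\tau e^{g(c\tau)}<\infty.
\end{equation}

Let $\lambda>0$. Since $g(x)/x$ is non-increasing, the function
$\min(\lambda x,g(x))$ eventually coincides with one of
$\lambda x$ and $g(x)$. In either case
$\E\xi e^{\min(\lambda\xi,g(\xi))}=\infty$, by the heavy tail of $\xi$
or by (\ref{g.cond}). For $M\ge0$ put
$$
h(x)=\min(\lambda x,g(x),M).
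$$
The moment $\E\xi e^{h(\xi)}$ is finite and continuous in $M$, equals
$\mu$ at $M=0$, and tends to infinity with $M$.
Choose $M=M(\lambda)$ so that it equals $c$.

The function $\psi_\lambda(x)=x(e^{h(x)}-1)$ is continuous and
non-decreasing, vanishes at $0$, and satisfies
$\E\psi_\lambda(\xi)=c-\mu$.
Subtracting $\E S_\tau=\mu\E\tau$ from both sides in
Lemma \ref{conc.lm}, we get
\begin{equation}\label{upper}
\E\psi_\lambda(S_\tau)\le\E\psi_\lambda(c\tau)+(c-\mu)\E\tau.
\end{equation}
Suppose now that $a>0$ and that $\P\{S_\tau>x\}\ge a\overline F(x)$
for all $x\ge x_0>0$. Then
\begin{equation}\label{lower}
\E\psi_\lambda(S_\tau)
=\int_0^\infty\P\{S_\tau>x\}\,d\psi_\lambda(x)
\ge a\int_{x_0}^\infty\overline F(x)\,d\psi_\lambda(x)
\ge a\bigl(c-\mu-\psi_\lambda(x_0)\bigr).
\end{equation}
As $\lambda\downarrow0$, we have
$0\le\psi_\lambda(x)\le x(e^{\lambda x}-1)\to0$ for each $x$.
Also $\psi_\lambda(x)\le xe^{g(x)}$, so
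$\E\psi_\lambda(c\tau)\to0$ by (\ref{g.cond}) and dominated convergence.
In the limit, (\ref{upper}) and (\ref{lower}) give
$a(c-\mu)\le(c-\mu)\E\tau$.
Thus $a\le\E\tau$, which proves the upper bound in (\ref{main}). \qed

\section*{\normalsize References}

\newcounter{bibcoun}
\begin{list}{\arabic{bibcoun}.}{\usecounter{bibcoun}\itemsep=0pt}
\small

\item\label{DFK}
Denisov, D., Foss, S. and Korshunov, D., 2008.
Lower limits for distribution tails of randomly stopped sums.
Theory Probab. Appl. 52, 690--699.
Statements are numbered here as in the preprint arXiv:0711.4491.

\item\label{DFK2}
Denisov, D., Foss, S. and Korshunov, D., 2008.
On lower limits and equivalences for distribution tails of randomly
stopped sums.
Bernoulli 14, 391--404.

\item\label{FK}
Foss, S. and Korshunov, D., 2007.
Lower limits and equivalences for convolution tails.
Ann. Probab. 35, 366--383.

\item\label{FS}
Foss, S. and Sapozhnikov, A., 2004.
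On the existence of moments for the busy period
in a single-server queue.
Math. Oper. Res. 29, 592--601.

\item\label{FN}
Fuk, D. Kh. and Nagaev, S. V., 1971.
Probability inequalities for sums of independent random variables.
Theory Probab. Appl. 16, 643--660.

\item\label{Rudin}
Rudin, W., 1973.
Limits of ratios of tails of measures.
Ann. Probab. 1, 982--994.
\end{list}

\end{document}
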